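\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sz}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal conditions for logarithmic corrections]{Optimal conditions for logarithmic corrections in Fisher-KPP type Porous Medium Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=\Delta u^m+u-u^2$ in $\R^N$, with $m>1$, $N\ge2$ and an arbitrary bounded nonnegative initial function $u_0\not\equiv0$. Du, Quir\'os and Zhou proved that radial, compactly supported solutions approach the finite wavefront $\Phi_{c_*}$ with a delay $(N-1)c^*\log t$. We drop both assumptions and find all the data for which
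\[
\lim_{t\to\infty}\sup_{x\ne0}\big|u(x,t)-\Phi_{c_*}\big(|x|-c_*t+(N-1)c^*\log t-s_\infty(x/|x|)\big)\big|=0
\]
with a continuous $s_\infty$. This happens if and only if an explicit potential of the tail of $u_0$ tends to zero. The level sets have this delay up to $O(1)$ if and only if the same potential is bounded. For radial data that fail the test, we decide exactly when the solution still takes the shape $\Phi_{c_*}$, and we locate the front up to $o(1)$. A $\log\log t$ term appears at the threshold.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{main}
\mathcal Lu:=u_t-\Delta u^m-u+u^2=0\quad\text{in }\R^N\times\R_+,\qquad u(\cdot,0)=u_0,
\end{equation}
where $m>1$, $N\ge2$, and $u_0\in L^\infty(\R^N)$ is nonnegative and nontrivial. Solutions are understood in the weak sense. Our purpose is to determine which data produce the same large time behaviour as compactly supported ones, and to locate the front when this behaviour is lost.

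The equation describes a population whose mobility grows with its density \cite{GM}. It has a wavefront, that is, a monotone traveling wave from $1$ to $0$, for each speed not smaller than some $c_*>0$, and this wavefront is unique up to translation \cite{Ar,GK}. The slowest one, $\Phi=\Phi_{c_*}$, is finite, and we normalize it by $\{\Phi>0\}=(-\infty,0)$. In terms of its pressure $v=\frac m{m-1}\Phi^{m-1}$, let
\[
\psi(\xi)=\exp\int_0^\xi\frac{1-\Phi}{|v'|}\quad(\xi\le0),\qquad \psi(\xi)=e^{\xi/c_*}\quad(\xi\ge0),
\]
\begin{equation}\label{constants}
K=\Big(c_*\int_{-\infty}^0|\Phi'|\psi\Big)^{-1},\qquad c^*=K\int_{-\infty}^0|(\Phi^m)'|\psi .
\end{equation}
For $m=2$ one has $\Phi=(1-e^{\xi/2})_+$, $c_*=1$, $c^*=1/2$ and $K=3$. Throughout the paper we write
\[
c=c_*,\quad n=N-1,\quad \mu=\frac1{2c^*},\quad q=\frac1{\mu c},\quad h_0(t)=ct-nc^*\log t,
\]
and $\br x=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$.

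Du, Quir\'os and Zhou \cite[Theorem 1.1]{DQZ} proved that if $u_0$ is radial and compactly supported, then for some $r_0\in\R$
\begin{equation}\label{dqz}
\lim_{t\to\infty}\sup_x|u(x,t)-\Phi(|x|-h_0(t)-r_0)|=0,
\end{equation}
and the free boundary lies at $|x|=h_0(t)+r_0+o(1)$. Without symmetry they located it up to $O(1)$. Du, G\'arriz and Quir\'os \cite{DGQ} extended both results to general reactions and doubly nonlinear diffusion, and conjectured that non-radial solutions converge with a shift depending on the direction. Convergence of that kind is known for semilinear equations \cite{RRR,RR2} and for Stefan problems \cite{LZ}. All these works assume compact support. For one space dimension see \cite{Bi,Ga}, and also \cite{KR,DK}, whose equations include \eqref{main} when $m=2$.

When $m=N=1$ the role of the tail of $u_0$ is well understood. Bramson \cite{Br} showed that his correction persists exactly when $\int^\infty xe^xu_0\,dx<\infty$, and heavier tails change the logarithmic term; see also \cite{AGX,Zh}. We look for the corresponding test for \eqref{main}, in any dimension and without symmetry.

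A formal argument suggests the answer. Ahead of the front diffusion is negligible, so $u\approx e^tu_0$. A front that reaches $x$ at time $T(x)$ is slowed down by its curvature and is pushed by the mass $e^{T}u_0$ that it finds there. To leading order, $W=e^{-\mu cT}$ then satisfies
\[
-\Delta W+\mu^2W=2\mu^2cK\,u_0W^{1-q}.
\]
The logarithmic delay corresponds to $W$ behaving like the Green function of $\mu^2-\Delta$, that is, like $G(x)=\br x^{-n/2}e^{-\mu\br x}$. This leads us to define
\[
\sigma_0(y)=u_0(y)G(y)^{-q}=u_0(y)\,e^{\br y/c}\br y^{nc^*/c},
\]
\[
\G(x,y)=\frac{G(x-y)G(y)}{G(x)},\qquad \K(R)=\sup_{x\in\R^N}\int_{|y|\ge R}\G(x,y)\sigma_0(y)\,dy .
\]

\begin{Theorem}\label{thm1}
Let $u$ be the solution of \eqref{main}.

{\rm(i)} There exists $s_\infty\in C(\mathbb S^{N-1})$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\neq0}\big|u(x,t)-\Phi\big(|x|-h_0(t)-s_\infty(\hat x)\big)\big|=0
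\end{equation}
if and only if $\K(R)\to0$ as $R\to\infty$.

{\rm(ii)} We have $\K(0)<\infty$ if and only if for every $l\in(0,1)$ there is $C$ such that, for $t\ge1$, $u>l$ in $\{|x|\le h_0(t)-C\}$ and $u<l$ in $\{|x|\ge h_0(t)+C\}$.
\end{Theorem}

Up to the local singularity of the Green function, the condition in (i) says that $\sigma_0$ is a semismall perturbation of $\mu^2-\Delta$ in the sense of Murata \cite{Mu}. By Lemma \ref{sphere} below, it holds if $\int^\infty\sup_{|y|=r}\sigma_0\,dr<\infty$, and in particular for all compactly supported data. By the same lemma, for radial data both conditions in the theorem are equivalent to
\begin{equation}\label{test}
\int^\infty u_0(r)\,e^{r/c_*}\,r^{(N-1)c^*/c_*}\,dr<\infty .
\end{equation}
Without symmetry they are different. Indeed, $\G\le C(\br{x-y}^{-n/2}+\br y^{-n/2})$, and $\G\ge1/C$ for $|x-y|\le1$. Hence, if $\sigma_0$ is the indicator function of $\bigcup_jB_1(2^je_1)$, the level sets have the usual delay but \eqref{conv} fails.

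Our second result deals with radial data for which \eqref{test} fails.

\begin{Theorem}\label{thm2}
Let $u_0$ be radial and let $I(r)=1+\int_0^r\sigma_0$ be unbounded. There is a real function $h$ with $\sup_x|u(x,t)-\Phi(|x|-h(t))|\to0$ if and only if $I(r+1)/I(r)\to1$ as $r\to\infty$. In that case
\[
h(t)+nc^*\log h(t)-c\log\big(KI(h(t))\big)=ct+o(1).
\]
\end{Theorem}

\begin{Corollary}\label{cor}
Let $u_0(x)=(A(\hat x)+o(1))|x|^pe^{-|x|/c}$ as $|x|\to\infty$, with $A$ continuous and positive, and let $p_*=-1-nc^*/c$. If $p<p_*$, then \eqref{conv} holds. If $p\ge p_*$, then $u-\Phi(|x|-h(t)-c\log A(\hat x))\to0$ uniformly, where
\[
h(t)=\begin{cases}ct-nc^*\log(ct)+c\log\log t+c\log K,&p=p_*,\\[2pt]
ct+c(p+1)\log(ct)+c\log\dfrac K{p-p_*},&p>p_*.\end{cases}
\]
\end{Corollary}

In this generality there need not be a free boundary, so our statements concern $u$ and its level sets. The main difficulty is that the hypotheses control only local masses of $u_0$, and pointwise barriers do not detect these. We therefore compare $u$ with approximate fronts through the dual equation, and use a Harnack inequality to trade the mass ahead of the front against the defect of the approximation.

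Several ingredients have earlier sources. They are correctors for curved fronts \cite{dMS}, the Hopf--Cole transformation of the front position \cite{RR1}, the duality method \cite{ACP}, sliding for eternal solutions \cite{BH}, and the proof of Harris' theorem in \cite{HM}. We use \eqref{dqz} as a lower bound.

\medskip
\noindent\textsc{Organization of the paper.} Section \ref{s2} studies the solution ahead of the front and builds approximate wavefronts. Section \ref{s3} compares them with $u$. In Section \ref{s4} we choose their position and prove Theorem \ref{thm1}(ii). Eternal solutions are classified in Section \ref{s5}, and Theorem \ref{thm1}(i) is proved in Section \ref{s6}. Section \ref{s7} contains the proofs of Theorem \ref{thm2} and Corollary \ref{cor}.

\section{Tails and approximate wavefronts}\label{s2}

We use the following standard facts \cite{dPV,PV,Va}. Bounded solutions are unique and obey the comparison principle and Kato's inequality. They are smooth where positive, and $\limsup_{t\to\infty}\|u(t)\|_\infty\le1$. By comparison with Barenblatt solutions, $u$ becomes positive at every point, and it stays positive wherever it is positive. For $t\ge t_*>0$ it is uniformly H\"older continuous, with constants depending only on $m,N,t_*$ and a bound for $u_0$. For a bounded, uniformly H\"older function $g$ there is $\vartheta\in(0,1)$ such that
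\begin{equation}\label{hold}
g_+(x)\le C\Big(\int_{B_1(x)}g_+\Big)^{\vartheta}.
\end{equation}
With $k_\Lambda(x)=e^{-\Lambda\br x}$, the equation gives
\begin{equation}\label{gron}
|\partial_t(e^{-t}k_\Lambda*u)|\le C_\Lambda e^{-t}k_\Lambda*(u^m+u^2).
\end{equation}
In particular $k_\Lambda*u$ changes by a bounded factor in a unit of time.

Let
\[
\rho_0(x)=\br x+nc^*\log\br x,\qquad T_0=\rho_0/c,
\]
so that $G=e^{-\mu\rho_0}$ and $\sigma_0=u_0e^{T_0}$. When $|x|-h_0(t)$ stays bounded, it differs from $\rho_0(x)-ct$ by a constant plus $o(1)$. Hence either variable may be used in Theorem \ref{thm1}. By \eqref{dqz} and comparison, there is $\alpha_0$ such that
\begin{equation}\label{low}
u(x,t)\ge\Phi(\rho_0(x)-ct-\alpha_0)-o(1)\quad\text{uniformly as }t\to\infty.
\end{equation}

\subsection{The solution ahead of the front}

\begin{Lemma}\label{growth}
There are $c_2,L_2>0$ such that, for all $y$ and $0\le t'\le t$,
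\[
\int_{B_{L_2}(y)}u(t)\ge c_2\min\Big\{1,\ e^{t-t'}\int_{B_1(y)}u(t')\Big\}.
\]
\end{Lemma}

\begin{proof}
Let $\tilde u\le u$ be the solution that starts at time $t'$ from the multiple of $u(t')\one_{B_1(y)}$ with mass $M=\min\{e^{t'-t},\int_{B_1(y)}u(t')\}$. Its mass at time $s$ is at most $e^{s-t}$. So \eqref{hold} gives $\int_{t'}^t(\|\tilde u\|_\infty+\|\tilde u\|_\infty^{m-1})\,ds\le C$. Testing the equation with $1$ and with $e^{\br{x-y}}$, we get
\[
\int\tilde u(t)\ge Me^{t-t'}/C,\qquad\int\tilde u(t)e^{\br{x-y}}dx\le CMe^{t-t'}.
\]
Thus half of the mass of $\tilde u(t)$ lies in a ball of fixed radius about $y$.
\end{proof}

Let $T=T(|x|)$ be continuous, with $T(r+z)-T(r)\to z/c$ locally uniformly in $z$ as $r\to\infty$, and put $\xi=c(T-t)$. We say that $u$ is \emph{trapped along $T$} if $u\to1$ as $\xi\to-\infty$ and $u\to0$ as $\xi\to+\infty$, uniformly for $t\ge1$. The property in Theorem \ref{thm1}(ii) means that $u$ is trapped along $T_0$.

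\begin{Lemma}\label{tail}
{\rm(i)} If $u$ is trapped along $T$, then $\int_{B_1(x)}u(t)\le Ce^{-\xi/c}$ for $t\ge0$. Moreover, for $\Lambda>10/c$ and $\xi\ge0$,
\begin{equation}\label{flight}
|k_\Lambda*u-e^tk_\Lambda*u_0|\le\eps_\Lambda(\xi)\,e^tk_\Lambda*u_0+C_\Lambda e^{-\Lambda\xi/5},
\end{equation}
where $\eps_\Lambda$ is bounded and $\eps_\Lambda(+\infty)=0$.

{\rm(ii)} If $\|u(t)-\Phi(\xi-\phi)\|_\infty\to0$ for a bounded function $\phi(x)$, then $u$ is trapped along $T$ and
\begin{equation}\label{small}
\int_{B_1(x)}u_0e^T\to0\quad\text{as }|x|\to\infty.
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{growth} with $t=T(y)-L$, where $L$ is large and fixed and $|y|\to\infty$. Its left side is less than $c_2$ in case (i) and tends to zero in case (ii). This gives the bound for the local mass and, with \eqref{hold}, part (ii).

To prove \eqref{flight}, fix $x$ and write $\xi(s)=\xi(x,s)$. Let $\omega(s)$ be the supremum of $u+u^{m-1}$ at time $s$ over $B_{\xi(s)/4}(x)$. On this ball $\xi\ge\xi(s)/2-C$. Hence there is $\gamma>0$ such that $\omega(s)\le C(t_*)e^{-\gamma\xi(s)}$ for $s\ge t_*>0$. It follows that $\int_0^t\omega$ is bounded and tends to zero as $\xi(t)\to\infty$. By \eqref{gron}, the function $y=e^{-s}k_\Lambda*u(x,s)$ satisfies $|y'|\le C_\Lambda(\omega y+e^{-s-\Lambda\xi(s)/5})$. Gronwall's lemma gives \eqref{flight}.
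\end{proof}

\subsection{Approximate wavefronts}
By \cite[Section 2]{DQZ}, $v\in C^2((-\infty,0])$, $v'<0$ and $v'(0)=-c$. At $-\infty$ the function $1-\Phi$ and its derivatives behave like a single exponential, since $1$ is a saddle of the profile equation. Therefore
\[
a=m\Phi^{m-1},\qquad a_1=-(\Phi^m)''/\Phi'=c-a\psi'/\psi
\]
are bounded and Lipschitz on $(-\infty,0]$. Differentiating $(\Phi^m)'\psi'+\Phi(1-\Phi)\psi=0$ gives the adjoint equation
\begin{equation}\label{adj}
a\psi''-c\psi'+(1-2\Phi)\psi=0\qquad(\xi\neq0).
\end{equation}

The weight $\varpi=|\Phi'|\psi$ satisfies $(a\varpi)'=(c-2a_1)\varpi$, and $a\varpi$ vanishes at $0$ and at $-\infty$. Together with \eqref{constants} this gives $\int a_1\varpi=\frac c2\int\varpi=\mu\int a\varpi$. Define $\Upsilon$ on $(-\infty,0]$ by $\Upsilon(0)=0$ and
\[
a\varpi\,\Upsilon'=\int_0^\xi(\mu a-a_1)\varpi=\int_{-\infty}^\xi(\mu a-a_1)\varpi .
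\]
The two expressions show that $\Upsilon'$ is bounded, and
\begin{equation}\label{corr}
a\Upsilon''+(c-2a_1)\Upsilon'=\mu a-a_1 .
\end{equation}

Let $\rho\in C^\infty(\R^N)$ tend to $+\infty$ at infinity, with $|D^i\rho|\le C_1$ for $i=1,2,3$. Put $\xi=\rho-ct$, $\beta=1-|\nabla\rho|^2$ and
\[
\HH[\rho]=\Delta\rho+\mu\beta,\qquad E[\rho]=\beta^2+|D^2\rho|^2+|\nabla\rho\cdot\nabla\beta|+|\Delta\beta| .
\]
Fix a smooth function $\chi_0$ that equals the identity near $0$ and satisfies $|\chi_0|\,\|\Upsilon'\|_\infty\le1/2$. The \emph{approximate wavefront} associated with $\rho$ is
\[
V=\Phi(\zeta),\quad\zeta=\xi+\chi_0(\beta)\Upsilon(\xi)\quad\text{if }\xi<0,\qquad V=0\quad\text{if }\xi\ge0 .
\]
Note that $3\xi/2\le\zeta\le\xi/2$.

\begin{Lemma}\label{approx}
In the sense of distributions,
\[
\mathcal LV=\one_{\{\xi<0\}}|\Phi'(\zeta)|\Big(a(\xi)\HH[\rho]+O\big((1+\xi^2)E[\rho]\big)\Big).
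\]
Moreover $|V-\Phi(\xi)|\le C|\beta|$ and, for every $\eta>0$,
\begin{equation}\label{margin}
\Phi(\xi+\eta)-C_\eta\beta^4\le V\le\Phi(\xi-\eta)+C_\eta\beta^4 .
\end{equation}
\end{Lemma}

\begin{proof}
Both $V$ and $\nabla V^m$ vanish on $\{\xi=0\}$, so this surface carries no singular term. For $\xi<0$,
\[
\mathcal LV/|\Phi'(\zeta)|=-(\zeta_t+c)+a(\zeta)\Delta\zeta+a_1(\zeta)(1-|\nabla\zeta|^2).
\]
We have $|\chi_0(\beta)-\beta|\le C\beta^2$, $|a(\zeta)-a(\xi)|\le C|\beta|a(\xi)$ and $|a_1(\zeta)-a_1(\xi)|\le C|\beta\xi|$. Also $a\Upsilon''$ is bounded. Hence, up to $O((1+\xi^2)E[\rho])$, the three terms equal $c\beta\Upsilon'$, $a(\Delta\rho+\beta\Upsilon'')$ and $a_1\beta(1-2\Upsilon')$. By \eqref{corr} their sum is $a\HH[\rho]$.

The other claims follow from $|\zeta-\xi|\le C|\beta\xi|$. For \eqref{margin}, note that if $|\zeta-\xi|>\eta$, then $1-V$ and $1-\Phi(\xi)$ are at most $C|\xi|^{-4}\le C_\eta\beta^4$.
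\end{proof}

\section{Comparison by duality}\label{s3}

Let $\rho,\xi,V$ be as above and $T=\rho/c$. Constants in this section depend on $m$, $N$, $\|u_0\|_\infty$ and $C_1$. The function $A=(u^m-V^m)/(u-V)$ is uniformly continuous for $t\geq1$, and
\[
\max\{u,V\}^{m-1}\le A\le m\max\{u,V\}^{m-1}.
\]

Let $1\le t_0\le t_1$. Suppose that $z=\pm(u-V)$ satisfies $z_t\le\Delta(Az)+Bz+F$, with $B$ bounded and uniformly continuous. Given $0\le\varphi\in C_c^\infty(\R^N)$, let
\[
\D\Psi:=\Psi_t+A\Delta\Psi+B\Psi=0\quad(t_0<t<t_1),\qquad\Psi(t_1)=\varphi .
\]
Then
\begin{equation}\label{dual}
\int z(t_1)\varphi\le\int z(t_0)\Psi(t_0)+\iint F\Psi,
\end{equation}
with equality if $z$ solves the corresponding equation.

As usual, this is to be read with regularized coefficients. Replace $B$ by a smooth uniform approximation $\tilde B$, and then $A$ by a smooth $\tilde A$ with $\epsilon\le\tilde A-A\le2\epsilon$. One has $0\le\Psi\le Ce^{-2\br x}$ uniformly in the approximation. Multiplying the equation by $e^{\br x}\Delta\Psi$ bounds $\iint\tilde A|\Delta\Psi|^2e^{\br x}$ independently of $\epsilon$. So \eqref{dual} holds with an error $C(\tilde B)\sqrt\epsilon+C\|\tilde B-B\|_\infty$. The upper barriers $g$ used below satisfy $|\Delta g|\le Cg$, so the regularization only multiplies them by $e^{o(1)(t_1-t)}$. We omit it from the notation.

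Fix $L_0\ge2$ with $\Phi(-L_0/2)\ge7/8$. For a small $\delta_0\in(0,1)$, chosen below, let
\[
Z=\{-L_0\le\xi\le-\delta_0\},\qquad Z'=\{-L_0-1\le\xi\le-\delta_0/2\}.
\]
In $\{\xi\le-\delta_0/4\}$ the operator $\D$ is uniformly parabolic, backwards in time. There we may use the local maximum principle and the Harnack inequality of Krylov and Safonov \cite[Chapter VII]{Li}. The next lemma carries the latter across the degenerate region.

\begin{Lemma}\label{harnack}
For every $M$ there is $L_1$, and then for every $L$ there is $\iota>0$, with the following property. Let $(x,t)\in Z'$, $t\le t_1-1$, $|y-x|\le L$ and $T(y)\le T(x)-L_1$. Assume $|D^2\rho|\le\iota$ in $B_{1/\iota}(x)$. Then every nonnegative solution of $\D\Psi=0$ satisfies
\[
\Psi(y',t')\ge\iota\,\Psi(x,t)\quad\text{for }|y'-y|\le M,\ |t'-T(y)|\le M,\ t'\ge t_0 .
\]
\end{Lemma}

\begin{proof}
Let $t^*=T(y)+M+(C_1R+1)/c$, with $R=R(M)$ so large that
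\[
R^2\ge M^2+1+2N\|A\|_\infty(t^*-T(y)+M).
\]
Then $\xi\le-1$ on $B_R(y)\times\{t^*\}$, and $t^*\le t-1$ if $L_1$ is large. Since $\rho$ is almost affine, the segments from $(x,t)$ to $B_R(y)\times\{t^*\}$ lie in $\{\xi\le-\delta_0/3\}$. A Harnack chain gives $\Psi\ge\Psi(x,t)/C$ on $B_R(y)\times\{t^*\}$. For $t'\le t^*$, compare $\Psi$ with a multiple of
\[
e^{-\|B\|_\infty(t^*-t')}\big(R^2-|y'-y|^2-2N\|A\|_\infty(t^*-t')\big)_+ .
\]
This is a subsolution whether or not $A$ degenerates.
\end{proof}

Given $\lambda>0$, let $\Omega(\xi)=e^{\xi/c}$ for $\xi\ge0$ and $\Omega(\xi)=e^{\lambda\xi}$ for $\xi\le0$. Let $D=\{x:\xi(x,t_0)\ge-L_0-1\}$.

\begin{Proposition}\label{comp}
There are $\lambda,C_0,L_1>0$, and for each $L\ge1$ there is $\eps_L>0$, such that the following holds for either sign. Let $\pm\HH[\rho]\ge S-E$, with $S\ge0$ and $E\ge E[\rho]$. Put $z=\pm(u-V)$ and $\sigma=\Omega(\xi)z_+|_{t=t_0}$, and assume $k_\lambda*(E+\sigma)\le\eta\le\eps_L$ in $D$. Assume also, according to the sign:
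\begin{itemize}
\item[$(+)$] $C_0k_\lambda*(E+\sigma)\le S$ in $D$;
\item[$(-)$] $u(t_0)\ge3/4$ where $\xi\le-L_0$, and $C_0k_\lambda*(E+\sigma)\le S+\eps_LM_L$ in $D$. Here $M_L(x)$ is the integral of $u_0e^T$ over
\[
Y(x)=\{y:|y-x|\le L,\ t_0+L_1\le T(y)\le T(x)-L_1\}.
\]
\end{itemize}
Then $z\le C\eta^\vartheta e^{-\vartheta\xi/c}$ in $\{t\ge t_0,\ \xi\ge-L_0\}$.
\end{Proposition}

\begin{proof}
We first work on an interval $[t_0,t_1]$ on which, for a small constant $\eta_0$,
\begin{equation}\label{boot}
(+)\ \ z\le\eta_0e^{-\vartheta\xi/(2c)}\ \text{for }\xi\ge-1;\qquad(-)\ \ u\ge1/2\ \text{for }\xi\le-L_0 .
\end{equation}
In case $(+)$ we take $B=1-2V$ and $F=-\mathcal LV$, which is allowed because the reaction is concave. In case $(-)$ we take
\[
B=1-u-V-\Lambda(u-V)_+-\min\{1,\xi_+\},\qquad F=\mathcal LV-u\one_{\{\xi\ge1\}},
\]
with $\Lambda$ large. This is allowed because the two added terms act only where $z\le0$, and $z=-u$ for $\xi\ge0$. In both cases $B\le-3/8$ for $\xi\le-L_0$.

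Let $\varphi$ be supported in $B_1(x_1)$, with $0\le\varphi\le\Omega(\xi(\cdot,t_1))$. Set
\[
p(x)=\int_{t_0\le t\le t_1-1}\Psi\one_{Z'}\,dt,\qquad P=k_\lambda*p+k_\lambda(\cdot-x_1).
\]
Then $p$ is supported in $D$, and $|\nabla P|+|\Delta P|\le C\lambda P$.

\smallskip\noindent\textsc{Step 1.} \emph{$\Psi\le C\Omega(\xi)P$, everywhere in case $(+)$ and for $\xi\le0$ in case $(-)$.}

For $t\ge t_1-2$ this follows by comparison with a multiple of $e^{C(t_1-t)}k_{\Lambda'}(\cdot-x_1)$, with $\Lambda'$ large. At points of $Z$ with $t\le t_1-2$, the local maximum principle gives $\Psi\le C\int_{B_1(x)}p\le CP$. It remains to find supersolutions on both sides of $Z$.

In $\{\xi\le-L_0\}$ we have $\D(e^{\lambda\xi}P)\le(C\lambda-3/8)e^{\lambda\xi}P\le0$ for small $\lambda$. This fixes $\lambda$. In $\{\xi\ge-\delta_0\}$ and case $(+)$, let $g=e^{\xi/c}(2-e^{-\gamma_0\xi})$, where $\gamma_0=\frac12\min\{1,(m-1)\vartheta/c\}$. Since $B\le1$,
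\begin{equation}\label{ahead}
\D(gP)\le\big(CA-\tfrac12c\gamma_0e^{-\gamma_0\xi}\big)gP .
\end{equation}
By \eqref{boot} this is nonpositive if $\delta_0$ and $\eta_0$ are small. In case $(-)$,
\[
\D(e^{2\xi/c}P)\le\big(CA-1-\Lambda(u-V)_+\big)e^{2\xi/c}P\le0
\]
if $\delta_0$ is small and $\Lambda$ is large. The maximum principle completes the step.

\smallskip\noindent\textsc{Step 2.} \emph{In case $(-)$, $\iint_{\{\xi\ge1\}}u\Psi\ge c_L\int p\min\{1,M_L\}$ for some $c_L>0$.}

Let $L_3=(C_1L_2+1)/c$. Take $L_1\ge M$ from Lemma \ref{harnack}, with $M=L_2+L_3+1$. Suppose $p(x)M_L(x)>0$. There is $y\in Y(x)$ with $e^{T(y)}\int_{B_1(y)}u_0\ge M_L(x)/C_L$. The cylinder $B_{L_2}(y)\times[T(y)-L_3-1,T(y)-L_3]$ lies in $\{\xi\ge1,\ t_0\le t\le t_1\}$. By Lemma \ref{growth}, the integral of $u$ over it is at least $\min\{1,M_L(x)\}/C_L$.

Since $k_\lambda*|D^2\rho|^2(x)\le\eps_L$ and $|D^3\rho|\le C_1$, Lemma \ref{harnack} applies if $\eps_L$ is small. It gives $\Psi\ge p(x)/C_L$ on the cylinder. Hence
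\[
\int_{t_0}^{t_1}\!\!\int_{B_{L+L_2}(x)}u\Psi\one_{\{\xi\ge1\}}\ge p(x)\min\{1,M_L(x)\}/C_L ,
\]
and we integrate in $x$.

\smallskip\noindent\textsc{Step 3.} \emph{Conclusion.}
By Lemma \ref{approx} and Step 1,
\[
\int z(t_0)\Psi(t_0)\mp\iint\Psi\mathcal LV\le C\int(E+\sigma)P-\frac1C\int Sp .
\]
Moreover $\int(E+\sigma)P=\int p\,k_\lambda*(E+\sigma)+k_\lambda*(E+\sigma)(x_1)$. If $C_0$ is large and $\eps_L$ is small, the hypotheses and Step 2 show that the terms containing $p$ in \eqref{dual} have a nonpositive sum. Therefore
\begin{equation}\label{mass}
\int_{B_1(x_1)}\Omega(\xi)z_+(t_1)\le Ck_\lambda*(E+\sigma)(x_1)\le C\eta\quad\text{if }\xi(x_1,t_1)\ge-L_0 .
\end{equation}
With \eqref{hold} this gives the assertion as long as \eqref{boot} holds. At $t_1=t_0$, \eqref{mass} is immediate.

It remains to continue \eqref{boot} beyond $t_1$. In case $(+)$, \eqref{mass}, \eqref{gron} and \eqref{hold} give $u\le Ce^{-\vartheta\xi/c}$ on $[t_1,t_1+1]$, which settles large $\xi$. For bounded $\xi$ we use uniform continuity and the smallness of $\eta$. In case $(-)$ we have obtained $u\ge3/4$ on $\{\xi=-L_0\}$. By the maximum principle $u\ge3/4$ in $\{\xi\le-L_0\}$ up to time $t_1$, and continuity applies again.
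\end{proof}

\section{Logarithmic shift}\label{s4}

We now construct functions $\rho$ to which Proposition \ref{comp} applies. In this section $r=\br x$, $\mathbf e=\nabla r=x/r$ and $X=\mathbf e\cdot\nabla$. Let
\[
\PP w=-\Delta w+(2\mu+n/r)Xw .
\]
Since $2\mu c^*=1$, we have $\HH[\rho_0]=O(r^{-2})$, and for $w>0$
\begin{equation}\label{hopf}
\HH[\rho_0-\mu^{-1}\log w]=\frac{\PP w}{\mu w}+O(r^{-2}).
\end{equation}

To estimate $E[\rho]$ we count $X$ as two derivatives. For $r^{-1/2}\le\omega\le C$, we write $g\in\Sz(M,\omega)$ at a point if there
\[
|D^iX^lg|\le M\omega^{i+2l}\quad\text{for }1\le i+2l\le4 .
\]
By the chain rule, a positive $g$ belongs to $\Sz(Cg,\omega)$ if and only if $\log g\in\Sz(C',\omega)$. By H\"older's inequality, a sum or integral of functions in $\Sz(M_y,\omega_y)$ belongs to $\Sz(M,\omega)$, where $M=\int M_y$ and $M\omega^4=\int M_y\omega_y^4$. If $\rho=r-\varphi$, then $\beta=r^{-2}+2X\varphi-|\nabla\varphi|^2$, and so
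\begin{equation}\label{size}
\varphi\in\Sz(C,\omega)\quad\Longrightarrow\quad E[\rho]\le C'\omega^4,\quad X\rho=1+O(\omega^2).
\end{equation}

\subsection{Kernel estimates}
For $y\in\R^N$ and a parameter $\ell\ge1$, put
\[
s=\br y,\quad d=(\ell^2+|x-y|^2)^{1/2},\quad\delta=d+s-r\ge0,\quad\tau=\frac{ds}r,
\]
and $\theta=\nabla_xd$, $b=1-\mathbf e\cdot\theta\in[0,2]$. For $\ell=1$ we have $\G=\tau^{-n/2}e^{-\mu\delta}$. From $db=d-r+1/r+\mathbf e\cdot y$ and $1+x\cdot y\le rs$ we get
\begin{equation}\label{geom}
2rd\,b=\delta(2s-\delta)+\ell^2,\qquad db\le\delta,\qquad s-\mathbf e\cdot y\le1+\delta .
\end{equation}
We also have $|\theta-\mathbf e|^2\le2b$, $\ell^2/d^2\le2b$, and
\begin{equation}\label{tau}
\tfrac12\min\{d,s\}\le\tau\le(1+\delta)\min\{d,s\}.
\end{equation}

\begin{Lemma}\label{sphere}
Let $\ell=1$. For $\gamma>0$,
\[
\int_{|y|=\varrho}\tau^{-n/2}e^{-\gamma\delta}\,dS(y)\le C_\gamma e^{-\gamma(\varrho-|x|)_+}.
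\]
If $\varrho\to\infty$ and $|x|-\varrho\to\infty$, then $\int_{|y|=\varrho}\G\,dS\to(2\pi/\mu)^{n/2}$. In this regime, the contribution of $\{|\hat y-\hat x|^2\ge M(|x|-\varrho)/(|x|\varrho)\}$ is uniformly small when $M$ is large.
\end{Lemma}

\begin{proof}
The case $|x|\le1$ is clear. Otherwise write $d^2=d_0^2+|x|\varrho|\hat y-\hat x|^2$, with $d_0=\br{|x|-\varrho}$. Then $\delta\ge d-d_0+(\varrho-|x|)_+$. The part of the sphere where $i\le d-d_0<i+1$ has area at most $C((i+1)(d_0+i)\varrho/|x|)^{n/2}$, and $\tau\ge(d_0+i)s/r$ on it. So it contributes at most $C(i+1)^{n/2}e^{-\gamma i-\gamma(\varrho-|x|)_+}$. This proves the bound and the last claim.

For the limit, use the variable $z=(|x|\varrho/d_0)^{1/2}(\hat y-\hat x)$. For bounded $z$ we have $\delta\to|z|^2/2$, and $\tau^{-n/2}dS$ tends to Lebesgue measure on $\R^n$.
\end{proof}

The next kernel is a supersolution of $\PP$ with enough room to absorb its own errors. For $\eps>0$ let
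\[
\Gamma=\tau^{-n/2}e^{-\mu\delta}+\eps^{-1}\tau^{-n/2-1}e^{-\eps\delta},\qquad Q=(1+\eps\delta)\,\tau^{-n/2}d^{-2}e^{-\eps\delta}.
\]

\begin{Lemma}\label{kernel}
For every small $\eps$ there is $\ell$ such that, for $s\ge\ell^2$ and as functions of $x$:
\begin{itemize}
\item[(i)] $\PP\Gamma\ge\frac\mu{4\eps}Q-C_\eps r^{-2}(\Gamma+e^{-\eps s/2})$;
\item[(ii)] $\Gamma\in\Sz(C\Gamma,\omega)$ for some $\omega$ with $\Gamma\omega^4\le C(Q+r^{-2}\Gamma)$;
\item[(iii)] $\G\in\Sz(C\G,\omega)$ for some $\omega$ with
\[
|\PP\G|+\G\omega^4\le C\big(Q+r^{-2}\G+\one_{\{|x-y|\le\ell^2\}}\big);
\]
\item[(iv)] if $\eps\le\lambda/8$, then $Q(x',y)\le C_\lambda e^{\lambda|x-x'|/2}Q(x,y)$ and $Q\ge e^{-\lambda|x-y|/2}/C_\eps$.
\end{itemize}
The constant $C$ depends only on $m$ and $N$.
\end{Lemma}

\begin{proof}
Write $\Gamma=\Gamma_1+\eps^{-1}\Gamma_2$ and $Y=\Gamma_2\,s/(rd)$, so that $Q=(1+\eps\delta)Y$.

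(i) The function $g(d)=d^{-n/2}e^{-\mu d}$ satisfies
\[
(\mu^2-\Delta)g(d)=\frac{n(n-2)}{4d^2}\,g+\frac{\ell^2}{d^2}\Big(g''-\frac{g'}d\Big),\qquad\mu^2g\le g''-\frac{g'}d\le Cg .
\]
Since $\PP(g/G)=G^{-1}(\mu^2-\Delta)g+O(r^{-2})g/G$, it follows that
\[
\PP\Gamma_1\ge(\mu^2\ell^2-C)e^{-\mu\delta}Y-Cr^{-2}\Gamma_1,\qquad|\PP\G|\le C(\br{x-y}^{-2}+r^{-2})\G .
\]
Next, $X\delta=r^{-2}-b$ and $|\nabla\delta|^2\le2b$. Each of $\Delta\delta$, $X\log\tau$, $\Delta\log\tau$ and $|\nabla\log\tau|^2$ is $O(|d^{-1}-r^{-1}|+b/d+r^{-2})$. Also $|d^{-1}-r^{-1}|=|s-\delta|/(rd)$. Hence, for $\eps\le\mu/8$ and $\ell\ge C/\eps$,
\[
\PP\Gamma_2\ge\Big(\mu\eps b-C\frac{|s-\delta|}{rd}-\frac C{r^2}\Big)\Gamma_2 .
\]
If $\delta\le s$, then \eqref{geom} gives $\PP\Gamma_2\ge(\mu\eps\delta/2-C)Y-Cr^{-2}\Gamma_2$. Now (i) follows by taking $\ell$ large. If $\delta>s$, then $d>r$ and $\tau\ge1$. So both $Q$ and $\Gamma_2|s-\delta|/(rd)$ are at most $C_\eps r^{-2}e^{-\eps s/2}$, and (i) holds again.

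(ii) For $0<\gamma\le\mu$ let $\omega_\gamma^2=\gamma b+d^{-1}+r^{-1}$. Clearly $\log\tau\in\Sz(C,\omega_\gamma)$. The formula
\[
\nabla b=-\frac{\theta-(1-b)\mathbf e}r-\frac{\mathbf e-(1-b)\theta}d
\]
gives $|\nabla b|\le C\sqrt b\,(d^{-1}+r^{-1})$, $|Xb|\le C(b/d+r^{-2})$ and $|D^2b|\le C(d^{-2}+r^{-2})$. Thus $\gamma\delta\in\Sz(C,\omega_\gamma)$. It follows that $\Gamma_1\in\Sz(C\Gamma_1,\omega_\mu)$ and $\Gamma_2\in\Sz(C\Gamma_2,\omega_\eps)$. By \eqref{geom}, \eqref{tau} and $s\ge\ell^2$,
\[
\Gamma_1(\mu b+d^{-1})^2\le CY,\qquad\eps b^2\Gamma_2\le2\eps(1+\delta)Y,\qquad\frac{\Gamma_2}{\eps d^2}=\frac Y{\eps\tau}\le\frac{2Y}{\eps\ell}.
\]
These bounds prove (ii).

(iii) The same computation with $\ell=1$ bounds the left side by $C\G((1+\delta)^2d^{-2}+r^{-2})$. For $|x-y|\ge\ell^2$, passing from the parameter $1$ to $\ell$ changes $d$ and $\delta$ by at most $1$. This gives (iii).

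(iv) The logarithm of $(1+\eps\delta)e^{-\eps\delta}$ is $2\eps$-Lipschitz, the other factors of $Q$ vary polynomially, and $Q(y,y)$ does not depend on $y$.
\end{proof}

\begin{Lemma}\label{close}
Fix $\eps$ and $\ell$. There is a kernel $J$, varying by a bounded factor on unit balls in $y$, and there is $\gamma>0$, such that
\[
\sup_x\int J(x,y)e^{\gamma(|y|-|x|)_+/2}\,dy<\infty
\]
and the following holds. For all $L,\eta>0$ and $|y'-y|\le L$,
\[
|\Gamma(x,y')-\G(x,y)|+|\G(x,y')-\G(x,y)|+Q(x,y')\le\eta\,\G(x,y)+C_{L,\eta}J(x,y).
\]
\end{Lemma}

\begin{proof}
Let $\tau,\delta$ correspond to $\ell=1$, and put $J=\tau^{-n/2-1-\gamma}e^{-\gamma\delta}$. The integral bound follows from Lemma \ref{sphere} and $2\tau\ge\min\{\br{|x|-|y|},\br y\}$. Passing to $y'$ and to the given $\ell$ changes $\delta$ by a bounded amount and $\tau$ by a bounded factor. Hence, for small $\gamma$, all the kernels are at most $CJ$ outside the set
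\[
\{\tau\ge\tau_0,\ \mu\delta\le(1+\eps/\mu)\log\tau\}.
\]

On this set $\tau^{-1}e^{(\mu-\eps)\delta}\le\tau^{-\eps^2/\mu^2}$. So $\Gamma_2$ and $Q$ are $o(\G)$ as $\tau_0\to\infty$. By \eqref{geom} and \eqref{tau} we also have $\min\{d,s\}\to\infty$ and
\[
|\nabla_y\delta|^2=|y/s-\theta|^2\le C(1+\delta)/\min\{d,s\}\to0,
\]
also within distance $L$ of $y$. Therefore $\Gamma_1(x,y')/\G(x,y)$ and $\G(x,y')/\G(x,y)$ tend to $1$ uniformly on this set.
\end{proof}

\subsection{Upper and lower bounds}
We write $\G\nu=\int\G(\cdot,y)\nu(y)\,dy$, and similarly for the other kernels. We also write $\|\nu\|_{\rm ul}=\sup_x\int_{B_1(x)}|\nu|$.

Consider functions $\nu_j\ge0$ that vanish on balls about the origin whose radii tend to infinity. Suppose that $w_j=1+\G\nu_j$ is finite and that, for some $H$ and some $\epsilon_j\to0$,
\begin{equation}\label{H}
\|\nu_j/w_j\|_{\rm ul}\le\epsilon_j,\qquad w_j(y)\le He^{\epsilon_j(|y|-|x|)_+}w_j(x)\quad\text{for all }x,y .
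\end{equation}
Let $t_j\ge1$ and $\alpha_j\in\R$ satisfy $ct_j+\alpha_j\to\infty$, and put
\[
\xi_j(x,t)=\rho_0(x)-\mu^{-1}\log w_j(x)-ct-\alpha_j .
\]

\begin{Proposition}\label{key}
There is $C_*=C_*(m,N,\|u_0\|_\infty,H)$ such that the following holds as $j\to\infty$.

{\rm(a)} Suppose that, at $t=t_j$, we have $u\le\Phi(\xi_j)+o(1)$ uniformly on each set $\{|\xi_j|\le M\}$, and $C_*ue^{\xi_j/c}\le\nu_j/w_j$ where $\xi_j\ge0$. Then
\[
u\le\Phi(\xi_j)+o(1)e^{-\vartheta\xi_j/c}\quad\text{uniformly in }\{t\ge t_j,\ \xi_j\ge-1\}.
\]

{\rm(b)} Suppose that $u\ge\Phi(\xi_j)-o(1)$ uniformly at $t=t_j$, and that $C_*\nu_j/w_j\le u_0e^{\xi_j(\cdot,0)/c}$ where $\xi_j(\cdot,t_j)\ge0$. Then
\[
u\ge\Phi(\xi_j)-o(1)\quad\text{uniformly in }\{t\ge t_j,\ \xi_j\ge-1\}.
\]
\end{Proposition}

\begin{proof}
Let $R_j$ be the modulus of a zero of $\xi_j(\cdot,t_j)$. Then $R_j\to\infty$. By \eqref{H}, for large $j$,
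\begin{equation}\label{slope}
\xi_j(x,t)-\xi_j(y,t)\ge\tfrac12(|x|-|y|)-C\quad\text{if }|x|\ge|y| .
\end{equation}
The parameters below are chosen in this order: $\eps,\ell,L',M,C_*$; then an arbitrary small $\eta$; then a small $\kappa$; finally a large $j$.

\smallskip\noindent\textsc{Step 1.} \emph{The approximate wavefront.} Let
\[
\nu'=\kappa w_je^{-\lambda||y|-R_j|/4}\one_{\{|y|\ge R_j/2\}},\qquad\hat\nu=\nu_j\one_{\{||y|-R_j|\ge M\}},\qquad y'=y+L'\hat y .
\]
In case (a) put $w=1+\Gamma(\nu_j+\nu')$ and $\mathcal Q=Q(\nu_j+\nu')/w$. In case (b) put
\[
w=1+\int(2\G-\Gamma)(\cdot,y')\hat\nu(y)\,dy-\Gamma\nu',\qquad\mathcal Q=\frac1w\Big(\int Q(\cdot,y')\hat\nu(y)\,dy+Q\nu'\Big).
\]
By \eqref{H} and Lemmas \ref{sphere} and \ref{close}, both $J\nu_j$ and $\G(\nu_j-\hat\nu)$ are $o(w_j)$, while $\Gamma\nu'$ and $Q\nu'$ are $O(\kappa w_j)$. Hence, for large $j$,
\[
w/w_j=1+O(\kappa),\qquad\mathcal Q=O(\kappa).
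\]
Moreover, the absolute values of the kernels that define $w$ integrate to at most $5w$. With the upper signs in (a) and the lower ones in (b), set
\[
\rho=\rho_0-\mu^{-1}\log w-\alpha_j\pm(r^{-1/2}-2\eta),\qquad\xi=\rho-ct,\qquad t_0=t_j .
\]
Then $|\xi-\xi_j|\le2$, and $\eta\le\pm(\xi_j-\xi)\le3\eta$ for $|x|\ge R_j/2$.

By Lemma \ref{kernel}(ii) and (iii), the bound $C_1$ for the derivatives of $\rho$ depends only on $m$ and $N$. So $\lambda$, $C_0$ and $L_1$ are fixed before $\eps$. By \eqref{hopf}, \eqref{size} and Lemma \ref{kernel}, we have $\pm\HH[\rho]\ge S-E$ and $E\ge E[\rho]$, where
\[
S=\frac{\mathcal Q}{4\eps}+\mu r^{-3/2},\qquad E=C\mathcal Q+C_\eps r^{-2}+E'.
\]
Here $E'=0$ in (a), and $E'=Cw^{-1}\int_{|x-y'|\le\ell^2}\hat\nu(y)\,dy=o(1)$ in (b). In particular $\beta^2=O(\kappa)$ for $|x|\ge R_j/2$.

\smallskip\noindent\textsc{Step 2.} \emph{The initial error.} Let $\sigma$ be as in Proposition \ref{comp}. For $|x|\le R_j/2$ we have $\sigma\le Ce^{-\lambda R_j/4}\le r^{-2}$. For $|x|\ge R_j/2$ and $\xi_j\le0$, the hypothesis, \eqref{margin} and \eqref{slope} give
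\[
\sigma\le(o(1)+C_\eta\kappa^2)e^{-\lambda||x|-R_j|/4}\le\nu'/(C_*w_j).
\]
Where $\xi_j\ge0$, we have $\sigma\le C\nu_j/(C_*w_j)$ in (a) and $\sigma=0$ in (b). Thus Lemma \ref{kernel}(iv) and \eqref{H} yield
\[
k_\lambda*(E-E'+\sigma)\le(C+C_\eps/C_*)\mathcal Q+C_\eps r^{-2}.
\]

\smallskip\noindent\textsc{Step 3.} \emph{The term $E'$.} By Lemma \ref{kernel}(iv) there is $L''$, independent of $L'$, such that
\[
k_\lambda*E'\le\frac{C_\eps}w\int e^{-3\lambda|x-y'|/4}\hat\nu(y)\,dy\le\mathcal Q+\frac{C_\eps}w\int_{|x-y'|\le L''}\hat\nu(y)\,dy .
\]
By \eqref{slope} we can choose $L'$ so that $|x-y'|\le L''$ implies $\rho(y)\le\rho(x)-cL_1$. Let $L=L'+L''$. If $x\in D$, then $|x|\ge R_j-C$. So for large $M$ only points with $|y|\ge R_j+M$ contribute to the last integral, and they belong to $Y(x)$. By the hypothesis in (b), the last term is at most $C_\eps M_L/C_*$.

\smallskip
We now choose $\eps$ small and $C_*$ large. In $D$ the term $\mu r^{-3/2}$ absorbs $C_0C_\eps r^{-2}$ for large $j$, and $k_\lambda*(E+\sigma)=O(\kappa)$. In case (b) we also have $u(t_j)\ge3/4$ where $\xi\le-L_0$. Proposition \ref{comp} gives $\pm(u-V)\le C\kappa^\vartheta e^{-\vartheta\xi/c}$ for $\xi\ge-L_0$. There $|V-\Phi(\xi)|\le C\sqrt\kappa$, and both functions vanish for $\xi\ge0$. Since $\kappa$ and $\eta$ can be arbitrarily small, the proof is complete.
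\end{proof}

\subsection{Proof of Theorem \ref{thm1}(ii)}
Let $\K(0)<\infty$ and $\sigma_1=u(\cdot,1)e^{T_0}$. The logarithm of $\G(x,y)e^{T_0(y)}$ is Lipschitz in $y$, uniformly in $x$. So \eqref{gron} gives $\G\sigma_1\le C\K(0)$. In particular $\|\sigma_1\|_{\rm ul}<\infty$, and $u(x,1)\to0$ as $|x|\to\infty$. Proposition \ref{key}(a) applies with
\[
t_j=1,\qquad\alpha_j=j,\qquad\nu_j=j^{-1}\sigma_1\one_{\{|y|\ge j/2\}}.
\]
Fixing one large $j$, we get $u\le Ce^{-\vartheta(T_0-t)}$ for $t\ge1$. With \eqref{low}, this shows that $u$ is trapped along $T_0$.

Conversely, let $u$ be trapped along $T_0$. Then $\|\sigma_0\|_{\rm ul}<\infty$ by Lemma \ref{tail}. Suppose that $\K(0)=\infty$. Since $\G$ is bounded, $\K(R)=\infty$ for all $R$. Given $H>2$, choose $R_j'$ so that
\[
\nu_j=j^{-1}\sigma_0\one_{\{2cj\le|y|\le R'_j\}}\quad\text{satisfies}\quad\sup w_j=H .
\]
We have $w_j\to1$ uniformly in $\{|x|\le3cj/2\}$. So by \eqref{low}, Proposition \ref{key}(b) applies with $t_j=j$ and $\alpha_j=\alpha_0$. Take a point where $w_j\ge H/2$, and the time at which $\xi_j=-1$ there. Then
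\[
u\ge\Phi(-1)-o(1),\qquad\rho_0-ct\ge\mu^{-1}\log(H/2)+\alpha_0-1 .
\]
For large $H$ this contradicts the trapping.\qed

\section{Identification of eternal solutions}\label{s5}

The following result extends \cite[Theorem 5.1]{DQZ} to several variables. It assumes neither monotonicity nor a finite front.

\begin{Theorem}\label{eternal}
Let $U\ge0$ be a bounded solution of $\mathcal LU=0$ in $\R^N\times\R$, and let $\xi=x_1-ct$. If $U\to1$ uniformly as $\xi\to-\infty$ and $U\le Ce^{-2\xi/c}$, then $U=\Phi(\xi-\xi_0)$ for some $\xi_0$.
\end{Theorem}

\begin{proof}
By comparison with the logistic equation, $U\le1$.

\smallskip\noindent\textsc{Step 1.} \emph{Each set $\{U(\cdot,t)>0\}$ is connected.} One component contains a half-space $\{x_1<ct-C\}$. Let $O$ be another one. Since positivity persists, $U=0$ on $\partial O\times(-\infty,t]$. The maximum principle gives
\[
\sup_OU(t)\le e^{t-t'}\sup_OU(t')\le Ce^{t'-t}.
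\]
This tends to zero as $t'\to-\infty$, a contradiction.

\smallskip\noindent\textsc{Step 2.} \emph{There is $\delta>0$ with the following property. If a translate $\tilde U$ of $U$ satisfies $\tilde U\ge U-\delta$ everywhere and $\tilde U\ge U$ in $\Sigma=\{\delta\le U\le1-\delta\}$, then $\tilde U\ge U$.}

Write $(U-\tilde U)_+=z_0+z_1$, with $z_0$ supported in $\{U\le\delta\}$ and $z_1$ in $\{U\ge1-\delta\}$. By Kato's inequality each part satisfies $z_t\le\Delta(Az)+(1-U-\tilde U)z$, with $0\le A\le mU^{m-1}$.

For $z_1$ the last coefficient is at most $-1/2$. So for small $\lambda$ the bounded function $\int z_1k_\lambda$ decays exponentially on the whole time axis, and therefore vanishes. For $z_0$ and small $\delta$, the function $y=\int z_0k_{3/c}$ satisfies $y'\le\frac32y$ and $y\le Ce^{2t}$. Integrating from $-\infty$ gives $y=0$.

\smallskip\noindent\textsc{Step 3.} \emph{Sliding.} Fix $(x',t')$ with $x_1'=ct'$, and let $U^s(x,t)=U(x+x'-se_1,t+t')$. By Step 2, $U^s\ge U$ for large $s$. Let $s_*\ge0$ be minimal such that this holds for all $s\ge s_*$, and suppose $s_*>0$. By Step 2 and uniform continuity, $\inf_\Sigma(U^{s_*}-U)=0$.

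Since $\xi$ is bounded on $\Sigma$, we may pass to a limit of translates. We obtain a solution $\bar U$ that satisfies the hypotheses, with $\bar U^{s_*}\ge\bar U$ and with equality at $(0,0)$, where $\bar U>0$. The strong maximum principle and Step 1 give equality in $\{\bar U>0,\ t\le0\}$. For $t\le0$ the set $\{\bar U(t)>0\}$ is then a component of the connected set $\{\bar U^{s_*}(t)>0\}$. So $\bar U^{s_*}=\bar U$ for $t\le0$, and by uniqueness for all $t$. This is incompatible with the limits of $\bar U$ as $\xi\to\pm\infty$.

Hence $s_*=0$ for every $(x',t')$. Thus $U$ is a nonincreasing function of $\xi$ alone, that is, a wavefront with speed $c$.
\end{proof}

\begin{Corollary}\label{shape}
Let $u$ be trapped along $T$ and let \eqref{small} hold. Then there is a bounded $\phi\in C^1(\R^N)$, radial if $u$ is, with $\nabla\phi\to0$ at infinity, such that $\|u(t)-\Phi(c(T-t)-\phi)\|_\infty\to0$.
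\end{Corollary}

\begin{proof}
Let $|x_j|\to\infty$ and, after a rotation, $\hat x_j\to e_1$. A subsequence of $u(x_j+x,T(x_j)+t)$ converges locally uniformly to an eternal solution $U$, and $U\to1$ as $\xi=x_1-ct\to-\infty$. By \eqref{flight} and \eqref{small}, $k_\Lambda*U\le C_\Lambda e^{-\Lambda\xi/5}$ for all large $\Lambda$. In view of \eqref{hold}, Theorem \ref{eternal} applies to $U$.

Let $t(x)$ be the first time $t\ge1$ at which $u(x,t)\ge1/2$, and put $\phi=c(T-t(x))-\Phi^{-1}(1/2)$. This function is bounded. Along each sequence as above, $\phi(x_j+\cdot)$ converges locally uniformly to the shift $\xi_0$ of $U$. This gives the convergence, and it remains to mollify $\phi$.
\end{proof}

\section{Convergence}\label{s6}

We prove Theorem \ref{thm1}(i). Either of its two conditions implies that $u$ is trapped along $T_0$ and that \eqref{small} holds with $T=T_0$. For \eqref{conv} this is Lemma \ref{tail}(ii). If $\K(R)\to0$, it follows from Theorem \ref{thm1}(ii) and the lower bound for $\G$ near the diagonal. By Corollary \ref{shape}, in both cases
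\begin{equation}\label{phi}
\|u(t)-\Phi(\rho_0-\phi-ct)\|_\infty\to0 .
\end{equation}
Let $\alpha=\inf\phi$ and $g=e^{\mu(\phi-\alpha)}$. Then \eqref{conv} holds if and only if $g(r\omega)$ converges uniformly in $\omega\in\mathbb S^{N-1}$ as $r\to\infty$.

\subsection{Restarting at a large radius}
Choose $M_j\to\infty$, with $M_j=o(j)$, so slowly that the oscillation of $g$ on balls of radius $4M_j$ centered in $\{|x|\ge j/2\}$ tends to zero. Let
\[
\nu_j^0=\Big(\frac\mu{2\pi}\Big)^{n/2}\frac{g-1}{M_j}\,\one_{\{j-2M_j\le|y|\le j-M_j\}},\qquad g_j=1+\G\nu_j^0 .
\]
By Lemma \ref{sphere}, $g_j\le H-1$ for some $H$ independent of $j$, and $g_j=g+o(1)$ uniformly on each set $\{||x|-j|\le M\}$.

We use Proposition \ref{key} with $t_j=T_0(j)$, $\alpha_j=\alpha$ and $\nu_j=\nu_j^0+\nu_j^1$. Here $\nu_j^1\geq0$ will be supported in $\{|y|\ge j/2\}$. It will satisfy $\|\nu^1_j\|_{\rm ul}\to0$ and $\G\nu_j^1\le1$, and $\G\nu_j^1\to0$ uniformly in $\{|x|\le3j/2\}$. Then \eqref{H} holds, and $u=\Phi(\xi_j)+o(1)$ uniformly at $t=t_j$. Moreover $\nu_j^0=0$ where $\xi_j(\cdot,t_j)\ge0$.

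Let $|x|\ge3j/2$, and consider the time at which $\xi_j(x,\cdot)=-1$. At that time \eqref{phi} reads
\[
u=\Phi\big(-1+\mu^{-1}\log(w_j/g)\big)+o(1).
\]
So in $\{|x|\ge3j/2\}$, conclusion (a) gives $g\le w_j+o(1)$ and conclusion (b) gives $g\ge w_j-o(1)$.

\subsection{Sufficiency}
Assume that $\K(R)\to0$. With $\nu_j^1=0$, part (b) gives $g\ge g_j-o(1)$ for $|x|\ge3j/2$. For the opposite inequality take
\[
\nu_j^1=C_*He^{-\alpha/c}\,u(\cdot,t_j)\,e^{T_0-t_j}\,\one_{\{\rho_0-\mu^{-1}\log g_j\ge ct_j+\alpha\}} .
\]
We claim that $\sup\G\nu_j^1\to0$. The support of $\nu_j^1$ lies in $\{|y|\ge j-C\}$. For fixed $M$, \eqref{phi} shows that $\nu^1_j\to0$ uniformly in $\{|y|\le j+M\}$. By \eqref{flight} with large $\Lambda$ and by Lemma \ref{sphere}, the remaining part of $\G\nu_j^1(x)$ is at most
\[
C\int\G(x,y)\sigma_0(y)e^{-(j-|y|)_+}dy+Ce^{-M}\le C\big(\K(j/2)+e^{-j/2}\K(0)+e^{-M}\big).
\]
This proves the claim. Hence $w_j=g_j+o(1)\le H$, and part (a) applies. We conclude that
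\[
\sup_{|x|\ge3j/2}|g-g_j|\to0 .
\]

For fixed $j$, the function $g_j(r\omega)$ converges uniformly as $r\to\infty$. Indeed, $\nu_j^0$ has compact support and $\G(r\omega,y)\to G(y)e^{\mu\omega\cdot y}$. So $g(r\omega)$ is uniformly Cauchy, which proves \eqref{conv}.

\subsection{Necessity}
Assume \eqref{conv}, so that $g(x)=g_\infty(\hat x)+o(1)$ with $g_\infty$ continuous. By Lemma \ref{sphere}, $g_j=g+o(1)$ now holds uniformly in $\{|x|\ge j\}$. By Theorem \ref{thm1}(ii), $\K(0)<\infty$.

Take $\nu_j^1=\kappa\sigma_0\one_{\{|y|\ge2j\}}$, with a fixed $\kappa>0$ so small that $\kappa\K(0)\le1$ and $C_*\kappa\le H^{-q}e^{-\alpha/c}$. Part (b) applies and gives
\[
\G\nu_j^1\le g-g_j+o(1)=o(1)\quad\text{uniformly in }\{|x|\ge3j/2\}.
\]
In the complement of this set, $\G\nu_j^1\to0$ by Lemma \ref{sphere}. Therefore $\K(2j)\to0$.\qed

\section{Data beyond the threshold}\label{s7}

In this section $r=|x|$. In the first two subsections $u_0$ is radial and $I$ is unbounded.

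\subsection{Convergence in shape}
Assume $I(r+1)/I(r)\to1$, and let $T=T_0-\log I$. Then \eqref{small} holds. By Corollary \ref{shape}, the function $h$ of Theorem \ref{thm2} exists as soon as $u$ is trapped along $T$.

Let $\hat I\geq1$ be absolutely continuous and nondecreasing, with $\hat I(r+1)/\hat I(r)\to1$. Let $r_j\to\infty$ and $A_j\ge\hat I(r_j)$, and put
\[
\nu_j=\one_{\{r\ge r_j\}}\,\frac d{dr}\big(1+\hat I/A_j\big)^{1/q}.
\]
By Lemma \ref{sphere}, $w_j$ is comparable to $(1+\hat I/A_j)^{1/q}$, uniformly for large $j$. So \eqref{H} holds, and $\nu_j/w_j$ is comparable to $\hat I'w_j^{-q}/A_j$ for $r\ge r_j$.

For the upper bound, take $\hat I=I+\int_0^r\sigma_1$, with $\sigma_1=u(\cdot,1)e^{T_0}$. By \eqref{gron}, $\int_r^{r+1}\sigma_1\le C\int_0^\infty e^{-|r-r'|}\sigma_0(r')\,dr'$ for $r\geq1$. Hence $\hat I$ is admissible and comparable to $I$. Proposition \ref{key}(a) applies with $A_j=j$, $r_j=\sqrt{\log j}$, $t_j=1$ and $\alpha_j=2c\log j$. For one large $j$ it gives $u\le Ce^{-\vartheta(T-t)}$ for $t\geq1$.

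For the lower bound, take $\hat I=I$, $r_j=2cj$, $A_j=I(r_j)$, $t_j=j$ and $\alpha_j=\alpha_0$. Since $A_j\to\infty$ and \eqref{low} holds, Proposition \ref{key}(b) applies. For one large $j$ it shows that $u(x,\cdot)$ reaches $\Phi(-1)/2$ at a time $T(x)+O(1)$. By H\"older continuity, $u$ then lies above a fixed radial bump centered at $x$. By \eqref{dqz}, $u\to1$ uniformly as $t-T\to\infty$. Thus $u$ is trapped along $T$.

\subsection{The position of the front}
We now assume only that $u-\Phi(r-h(t))\to0$ uniformly. Then $h\to\infty$. By compactness and uniqueness, $h(t+s)-h(t)\to cs$ locally uniformly in $s$. After smoothing and inverting $h$, we may write
\[
\|u(t)-\Phi(c(T-t))\|_\infty\to0,\qquad T=T_0-\phi(r),\qquad\phi'\to0 .
\]
Let $\sigma=u_0e^T=\sigma_0e^{-\phi}$. By Lemma \ref{tail}, $\int_r^{r+1}\sigma\to0$ and \eqref{flight} holds.

\begin{Lemma}\label{response}
For $0<\eps<K$ and either sign, $F(r)=\pm\big(\phi(r)-(K\pm\eps)\int_0^r\sigma\big)$ satisfies
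\[
\limsup_{R\to\infty}\ \sup_{R'>R}\big(F(R')-F(R)\big)\le0 .
\]
\end{Lemma}

\begin{proof}
Suppose not. Then for every small $\eta$ there are arbitrarily large $R<R'$ with
\[
F(R)\le F\le F(R')=F(R)+2\eta\quad\text{on }[R,R'].
\]
We choose, in this order, $\ell$ large, $\delta$ small, $\eta$ small, $M$ large and $R$ large. In this proof $o(1)$ denotes a quantity that the last two choices make arbitrarily small. Space integrals are taken with respect to $r^ndr$.

\smallskip\noindent\textsc{Step 1.} \emph{The approximate wavefront.} Let $\bar\sigma$ be the convolution of $\sigma\one_{[R,R']}$ with the probability density on $\R$ proportional to $e^{-\br{r/\ell}}$. Define $\tilde\phi$ for $r\ge1$ by
\[
\tilde\phi'=(K\pm\eps)\bar\sigma\pm r^{-3/2},\qquad\tilde\phi(R)=\phi(R)\pm\eta,
\]
and extend it smoothly to $\R^N$. Let $V$ be associated with $\rho=\rho_0-c\tilde\phi$, and let $\xi=\rho-ct$. For large $R$,
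\begin{equation}\label{Hrad}
|\HH[\rho]-2\mu c\tilde\phi'|+E[\rho]\le C\big(\bar\sigma/\ell+\br r^{-2}\big).
\end{equation}
On $[R,R']$ we have $|\tilde\phi-\phi|\le\eta+o(1)$, and $\tilde\phi-\phi=\mp\eta+o(1)$ at $R'$.

Let $t_0=\rho(R)/c$ and $t_1=\rho(R')/c$. Let $z=u-V$, $B=1-u-V$, and let $A$ be as in Section \ref{s3}. By Lemma \ref{tail} and \eqref{hold} there is $\gamma_0>0$ such that
\begin{equation}\label{coef}
\sup_{\R^N\times[t_0,t_1]}e^{\gamma_0\xi_+}\big(|A-a(\xi)|+|B-1+2\Phi(\xi)|\big)
\end{equation}
is arbitrarily small when $\eta$ is small and $R$ is large.

\smallskip\noindent\textsc{Step 2.} \emph{The dual solution.} Let $0\le\chi\le1$ be a cutoff function equal to $1$ on $[-1,1]$. By \eqref{adj}, $\xi\psi''\to0$ as $\xi\to0$. Hence, for small $\epsilon$, the smooth function $\tilde\psi=\psi-(\psi-e^{\xi/c})\chi(\xi/\epsilon)$ is arbitrarily close to $\psi$, and it solves \eqref{adj} with an arbitrarily small error. Let $\Psi$ solve $\D\Psi=0$ with $\Psi(t_1)=\tilde\psi(\xi)\chi(\delta\xi)$.

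We claim that there is $\Theta(r)>0$, with $|\Theta'|+|\Theta''|\le C\delta\Theta$ and comparable to $e^{-\delta(r-R')}$ for $r\ge R'$, such that
\begin{equation}\label{Psi}
|\Psi-\Theta\psi(\xi)|\le\begin{cases}C\delta\,\Theta e^{\lambda\xi/2},&\xi\le0,\\ C\big(\delta+\min\{1,e^{r-R'}\}\big)\Theta e^{\xi/c},&\xi\ge0.\end{cases}
\end{equation}

Fix a smooth $\hat\Omega(\xi)>0$ equal to $e^{\lambda\xi}$ for $\xi\le-1$ and to $e^{2\xi/c}$ for $\xi\ge1$. We take $\lambda$ small, so that $\psi/\hat\Omega$ decays exponentially at both ends. By \eqref{coef} we may assume, for any prescribed $\delta'>0$, that
\[
|\D\tilde\psi|\le\delta'\hat\Omega,\qquad\D\hat\Omega\le-\tfrac14\hat\Omega+C\tilde\psi .
\]
Let $\mathcal M$ map a radial datum at time $t$ to the solution of the dual equation at time $t-L$, where $L\ge8$. For small $\delta'$, Duhamel's formula gives
\[
|\mathcal M\tilde\psi-\tilde\psi|\le C_L\delta'\hat\Omega,\qquad\mathcal M\hat\Omega\le\tfrac14\hat\Omega+C_2\tilde\psi,
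\]
with $C_2$ independent of $L$.

Let $\mathfrak n(g)$ be the value, at time $t-1$ and $\xi=-1$, of the solution with datum $g$, normalized by $\mathfrak n(\tilde\psi)=1$. We may assume $\mathfrak n(\hat\Omega)\le C_2$. On the set $\mathcal C=\{\hat\Omega\le24C_2\tilde\psi\}$ the variable $\xi$ is bounded. So Lemma \ref{harnack} provides $L$ and $\iota\in(0,1/2)$ such that $\mathcal Mg\ge\iota\,\mathfrak n(g)\tilde\psi$ on $\mathcal C$ for all radial $g\ge0$.

Put $W=\tilde\psi+\kappa\hat\Omega$, with $\kappa=\iota/(2C_2)$. For small $\delta'$ we have $\mathcal MW\le(1+\iota/2)\tilde\psi+\frac\kappa2\hat\Omega$ and $1\le\mathfrak n(W)\le2$. If $|g|\le W$, then
\[
|\mathcal Mg-\iota\,\mathfrak n(g)\tilde\psi|\le(1-\iota/2)W .
\]
Indeed, on $\mathcal C$ the left side is at most $\mathcal MW-\iota\tilde\psi$. Outside $\mathcal C$ it is at most $\mathcal MW+2\iota\tilde\psi$, and there $3\iota\tilde\psi\le\frac\kappa4\hat\Omega$.

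It follows that, for small $\delta$ and $\delta'\ll\delta$, the inequality $|\Psi-\theta\tilde\psi|\le\delta\theta W$ passes from time $t$ to time $t-L$, with the constant $\theta$ multiplied by $1+O(\delta)$. It holds at $t_1$ with $\theta=1$. Interpolating $\log\theta$, we get $|\Psi-\theta(t)\psi|\le C\delta\theta(t)\hat\Omega$ on $[t_0,t_1]$. Put $\Theta=\theta(\rho/c)$ on $[R,R']$, and extend it as required, keeping it constant for $r\le R-1$. This gives \eqref{Psi} for $\xi\le0$.

For $\xi\ge0$, \eqref{coef} gives $|\D(\Theta e^{\xi/c})|\le\delta e^{-\gamma_0\xi}\Theta e^{\xi/c}$. By the computation in \eqref{ahead}, a multiple of
\[
e^{\xi/c}(2-e^{-\gamma_0\xi})\,\Theta\,\big(\delta+(1+e^{R'-r})^{-1}\big)
\]
is a barrier for $|\Psi-\Theta e^{\xi/c}|$. This proves the claim.

\smallskip\noindent\textsc{Step 3.} \emph{The balance.} Let $P=r^n\Theta$, $\Pi=P(R)+P(R')$ and $\Sigma=\int_R^{R'}\sigma P\,dr$. The identity \eqref{dual} reads
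\begin{equation}\label{bal}
\int z\Psi\Big|_{t_1}-\int_{r\le R+M}z\Psi\Big|_{t_0}=\int_{r\ge R+M}u\Psi\Big|_{t_0}-\iint\Psi\mathcal LV .
\end{equation}
At $t_1$ we have $z=\Phi(\xi\mp c\eta)-\Phi(\xi)$, and at $t_0$ we have $z=\Phi(\xi\pm c\eta)-\Phi(\xi)$, up to errors that tend to zero uniformly as $R\to\infty$. By \eqref{Psi}, the left side of \eqref{bal}, multiplied by $\pm1$, is at least $\eta\Pi/C$.

For the first term on the right, let $g=\Theta e^{\xi(\cdot,t_0)/c}\one_{\{R+M\le r\le R'\}}$ and fix a large $\Lambda$. With $c_\Lambda=\int_{\R^N}k_\Lambda e^{x_1/c}dx$,
\[
k_\Lambda*g=(c_\Lambda+O(\delta))g+O\big(\Theta e^{\xi/c}(e^{-|r-R-M|}+e^{-|r-R'|})\big).
\]
By \eqref{flight}, the mass of $u(t_0)e^{\xi/c}$ in a unit ball at radius $r$ is at most $o(1)e^{\delta(r-R')_+/4}+Ce^{-(r-R)_+}$. So the last error, and the error near and beyond $R'$ in \eqref{Psi}, contribute $o(1)\Pi$. Integrating \eqref{flight} against $g$, we obtain
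\[
\int_{r\ge R+M}u\Psi\Big|_{t_0}=(1+O(\delta+\eta))\Sigma+o(1)\Pi .
\]

For the last term of \eqref{bal} we integrate first in $t$. We use Lemma \ref{approx}, \eqref{Hrad}, \eqref{Psi} and the identity $2\mu\int a|\Phi'|\psi=1/K$. The truncation of the time interval has an effect that decays exponentially away from $r=R$ and $r=R'$, and it contributes $o(1)\Pi$. The term $r^{-3/2}$ absorbs $Cr^{-2}$. Also $\int_R^{R'}\bar\sigma P\,dr=(1+O(\delta\ell))\Sigma+o(1)\Pi$. Hence
\[
\pm\iint\Psi\mathcal LV\ge\big(\pm1+\eps/K-C/\ell-C\delta\ell\big)\Sigma-o(1)\Pi .
\]
Now \eqref{bal} gives
\[
\eta\Pi/C\le\big(C(1/\ell+\delta\ell+\eta)-\eps/K\big)\Sigma+o(1)\Pi\le o(1)\Pi,
\]
a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
We have $\int^\infty\sigma=\infty$. Otherwise $\phi$ would be bounded by Lemma \ref{response}, and so would $I=1+\int_0^r\sigma e^\phi$. Divide the half-line into consecutive intervals on which $\int\sigma=\eps$. By the lemma, on each distant interval $\phi$ oscillates by $O(\eps)$, and its total increment is $(K+O(\eps))\eps$. So the increment of $e^\phi$ is $K+O(\eps)$ times that of $I$.

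Summing and letting $\eps\to0$, we get $e^\phi/I\to K$. Since $\phi'\to0$, this implies $I(r+1)/I(r)\to1$. Finally, the relation $T(h(t))=t+o(1)$ is the formula for $h$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
For $p<p_*$ we apply Theorem \ref{thm1}. For $p\ge p_*$ and constant $A$, the radial case is Theorem \ref{thm2}, with $I\sim A\log r$ or $I\sim Ar^{p-p_*}/(p-p_*)$.

In general we compare with radial solutions about other centers, a device also used in \cite{LZ}. A datum that is radial about $x_0$, with tail $A_0|x-x_0|^pe^{-|x-x_0|/c}$, has the angular factor $A_0e^{x_0\cdot\hat x/c}$. The corollary holds for it by translation. Given $\omega\in\mathbb S^{N-1}$ and $\eps>0$, take $x_0=\mp M\omega$ with $M$ large. We obtain two such factors, one strictly above $A$ and one strictly below, both within a factor $e^\eps$ of $A$ near $\omega$. After a modification on a ball, the corresponding data lie above and below $u_0$. The comparison principle and a finite covering of the sphere finish the proof.\qed

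\end{document}
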